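\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal quantum efficiency of terahertz emission from pumped asymmetric intersubband transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An asymmetric quantum well pumped near its intersubband resonance radiates in the terahertz (THz) range through transitions inside the AC Stark doublet. The efficiency predicted for this fluorescence is $10^{-9}$, and a laser working on the same line emits less than one THz photon per absorbed pump photon. Here we treat a resonator-coupled well to all orders in the THz field, including saturation and the depolarization shift, and find its maximal efficiency when populations change little during a THz period. The maximum is asymptotically $\C-2\gamma_2/\omega$ photons per absorbed photon, where $\C$ is a dimensionless coupling proportional to the quality factor, $\gamma_2$ is the dephasing rate, and $\omega$ is the THz frequency. We prove the upper bound and show that a self-starting oscillation reaches it, even if the intersubband line is much wider than $\omega$. Leading-order estimates for GaAs wells give $1.5$ to $2.9$ THz photons per absorbed photon.
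\end{abstract}
\maketitle

\section{Introduction}
When the two states of an optical transition have different permanent dipoles, any change of their populations moves charge. A pump that drives Rabi oscillations then produces radiation at the Rabi frequency \cite{Kibis09}. Shammah, Phillips, and De Liberato developed the many-body theory of this emission for intersubband transitions (ISBTs) in doped asymmetric quantum wells (QWs) \cite{Shammah14}. They obtained $10^{-10}$ THz photons per incident pump photon in free space, and $10^{-9}$ in a cavity.

The same coupling also lets a THz field act back on the electrons, by sweeping the transition frequency up and down. Suppose that the pump lies well above the line. It is then absorbed mainly near the top of each sweep. An excited electron stays in the upper subband for many THz periods and relaxes at a random phase, giving the lattice, on average, the unshifted transition energy. The difference can remain in the THz field, and it can amount to many photons.

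Work following Ref.~\cite{Shammah14} has concentrated on the intra-doublet line. Chestnov \emph{et al.} proposed lasing on it \cite{Chestnov17}, and Groiseau \emph{et al.} showed that a Purcell-enhanced single emitter approaches one THz photon per optical decay \cite{Groiseau24}. Recent studies address spontaneous emission rates \cite{Gladysz26} and entanglement \cite{LeFur26}. Multiphoton processes are also known in this model \cite{Mirzac21}. In particular, two- and three-quantum resonances have been found for one or a few narrow-line emitters, in THz \cite{Groiseau24}, microwave \cite{Hauss08}, and acoustic \cite{Droenner17} resonators. Those resonances require a linewidth well below $\omega$, which an ISBT does not have at $1$~THz. Other proposals exceed the Manley--Rowe limit of one photon per pump photon by adding a cascade of optical lines \cite{Cronin04}, an electrical bias \cite{Waldmueller07}, or a ladder of levels \cite{Liew13}. To our knowledge, the largest efficiency available from a pumped polar transition has not been determined.

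Here we determine it, for two subbands, one pump, and one THz mode of frequency $\omega$ and quality factor $Q$. We consider the regime in which pumping and population decay are slow compared with $\omega$ and with the dephasing rate $\gamma_2$. Let $\eta$ be the number of THz photons emitted into the mode per absorbed pump photon. Its supremum over pump frequency and intensity, in steady operation, is
\begin{equation}
\eta_{\max}=\max(\C-2\beta,\,0)+o(\C),\qquad \C\to\infty,
\label{main}
\end{equation}
with
\begin{equation}
\C=\frac{Q\gamma_1}{\omega^2}\,\frac{Ne^2\Delta z^2}{\hbar\epsilon_0\epsilon_r\mathcal V},\qquad \beta=\frac{\gamma_2}{\omega}.
\label{Cdef}
\end{equation}
Here $\gamma_1$ is the intersubband decay rate, $e\Delta z$ the asymmetric dipole, $N$ the number of electrons, $\mathcal V$ the mode volume, and $\epsilon_r$ the dielectric constant. The remainder is uniform for $\beta\ge\beta_0$, with any fixed $\beta_0>0$. The efficiency thus grows linearly with $Q$, far past one. We also show that the optimal oscillation starts from an arbitrarily small seed.

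Our starting point, the expansion in Bessel sidebands, is standard. It goes back to photon-assisted tunneling \cite{Tien63}, and has been used for self-oscillating optomechanical cavities \cite{Marquardt06} and strongly driven qubits \cite{Shevchenko10}. The cycle described above is a relative of Sisyphus amplification \cite{Grajcar08}. The new results are the closed-form efficiency of the saturated medium, the matching upper bound, and the proof of self-starting.

In Sec.~\ref{Doublet} we show what limits emission on the intra-doublet line. Section~\ref{Theory} derives the emission rates for a THz field of any amplitude. Section~\ref{Eff} optimizes the efficiency and applies the theory to GaAs wells, and Sec.~\ref{Concl} concludes. The asymptotic estimates are proved in Appendix~\ref{AppA}.

\section{Efficiency of intra-doublet emission}
\label{Doublet}
Consider a pump of Rabi frequency $\Omega$ and detuning $\Delta$, with $\cot\vartheta=\Delta/\Omega$, and a resonator tuned to a well-resolved doublet. Let $D$ be the population difference between the upper and lower dressed states. The mean occupation of the upper subband is $n=(1-D\cos\vartheta)/2$. Projecting the Bloch equations on the dressed axis gives
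\begin{equation}
\dot D=\gamma_1\cos\vartheta-(\gamma_1\cos^2\vartheta+\gamma_2\sin^2\vartheta)D-2\Gamma,
\end{equation}
where $\Gamma$ is the net rate of one-photon intra-doublet emission per electron. In a steady state the pump is absorbed at the rate $\gamma_1n$, so that
\begin{equation}
\eta=\frac{\Gamma}{\gamma_1n}=\cos\vartheta-\frac{\gamma_2}{\gamma_1}\,\frac{D\sin^2\vartheta}{1-D\cos\vartheta}.
\label{old}
\end{equation}
A laser needs $D\ge0$, and therefore has $\eta<1$ however good its cavity is. For a radiatively broadened single emitter, $\gamma_2=\gamma_1/2$ and $D\ge-1$ give $\eta\le(1+\cos\vartheta)/2<1$. To do better with an amplifying medium, we must go beyond first order in the THz field.

\section{Main theory}
\label{Theory}
\subsection{Pumped ISBT in a THz resonator}
As in Ref.~\cite{Shammah14}, we take two parallel subbands separated by $\hbar\omega_{12}$, and neglect photon momenta compared with electronic ones. We assume identical, equally driven wells and a THz mode $b$ that is uniform over them, as in an LC resonator. With sums running also over spins and wells, define
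\begin{equation}
P=\sum_{\mathbf k}c^\dagger_{1,\mathbf k}c_{2,\mathbf k},\qquad N_2=\sum_{\mathbf k}c^\dagger_{2,\mathbf k}c_{2,\mathbf k}.
\end{equation}
These operators commute with the in-plane kinetic energy and obey $[P,N_2]=P$ and $[P^\dagger,P]=2N_2-N$. The algebra holds for any occupation of the subbands, so the empty and doubly occupied states of Ref.~\cite{Shammah14} need no separate treatment. In the frame rotating at the pump frequency $\omega_L$,
\begin{align}
\frac H\hbar={}&(\omega_{12}-\omega_L)N_2+\frac\Omega2(P+P^\dagger)+\omega b^\dagger b\nonumber\\
&+g(b+b^\dagger)N_2+\frac{U_\perp}{N}P^\dagger P+\frac{U_z}{2N}N_2^2,
\label{H}
\end{align}
where $\hbar g=e\Delta z\sqrt{\hbar\omega/(2\epsilon_0\epsilon_r\mathcal V)}$. The last two terms are the resonant part of the Hartree and polarization energy. They describe a depolarization shift that changes as the transition saturates \cite{Zaluzny93}.

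For large $N$ we factorize products of collective operators, as in semiclassical laser theory. We set
\begin{equation}
\sigma=\frac{\langle P\rangle}N,\quad n=\frac{\langle N_2\rangle}N,\quad
\alpha=\frac{2g\langle b\rangle+\Lambda n}{\omega},
\end{equation}
with $\Lambda=2Ng^2/\omega$. The variable $\alpha$ measures the field from its instantaneous equilibrium value, and the mode contains $N\omega|\alpha|^2/(2\Lambda)$ photons. Adding the rates $\gamma_1$, $\gamma_2$, and the photon loss rate $\kappa=\omega/Q$ to the Heisenberg equations, we obtain
\begin{align}
\dot\sigma&=-[\gamma_2+i(\omega\,\mathrm{Re}\,\alpha-\Delta+\chi n)]\sigma-\tfrac{i}{2}\Omega(1-2n),\nonumber\\
\dot n&=W-\gamma_1n,\qquad W=-\Omega\,\mathrm{Im}\,\sigma,\label{MB}\\
\dot\alpha&=-(i\omega+\kappa/2)\alpha+(\Lambda/\omega)\,\dot n.\nonumber
\end{align}
Here $\Delta=\omega_L-\omega_{12}-U_\perp$, $\chi=U_z-2U_\perp-\Lambda$, and $W$ is the rate of pump absorption per electron. We allow any value of $\chi$.

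Denoting time averages by a bar, we have $\overline W=\gamma_1\bar n$. The efficiency is the ratio of the rate of photon loss from the mode to the rate of pump absorption,
\begin{equation}
\eta=\frac{\kappa\omega\overline{|\alpha|^2}}{2\Lambda\overline W}=\frac{\overline{|\alpha|^2}}{2\bar n\,\C},
\qquad \C=\frac{\gamma_1\Lambda}{\kappa\omega},
\label{etadef}
\end{equation}
where $\C$ is the quantity in \Eq{Cdef}.

\subsection{Emission rates}
\label{Rates}
We now let $\gamma_1$, $\kappa$, and $\Omega^2$ be proportional to a small parameter $\varepsilon$. This keeps $\C$ and the degree of saturation fixed, and does not restrict the THz amplitude. Write $\alpha=ae^{-i\theta}$ and $\sigma=-i\Omega s/2$, so that $W=\Omega^2\,\mathrm{Re}\,s/2$. At $\varepsilon=0$, $n$ and $a$ are constant, $\dot\theta=\omega$, and
\begin{equation}
\dot s=-\omega[\beta+i(a\cos\theta-m)]s+1-2n,
\end{equation}
where
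\begin{equation}
m=(\Delta-\chi n)/\omega
\end{equation}
is the effective detuning in units of $\omega$. It need not be an integer. Using $e^{ia\sin\theta}=\sum_kJ_k(a)e^{ik\theta}$, we see that $s$ relaxes at the rate $\gamma_2$ to
\begin{equation}
s=\frac{i(1-2n)}{\omega}\,e^{-ia\sin\theta}\sum_{k=-\infty}^{\infty}\frac{J_k(a)e^{ik\theta}}{m-k+i\beta}.
\label{ssol}
\end{equation}

The numbers $p_k=J_k^2(a)$ form a symmetric probability distribution, whose average we denote by $\E$. Define
\begin{equation}
L_k=\frac1{(m-k)^2+\beta^2},\quad Z=\E[L_k],\quad Y=\frac{\E[kL_k]}{Z}.
\label{ZY}
\end{equation}
Averaging \Eq{ssol} over $\theta$, and using $a(J_{k-1}+J_{k+1})=2kJ_k$, gives
\begin{equation}
\overline W=(1-2n)R,\qquad \overline{Wa\cos\theta}=(1-2n)RY,
\end{equation}
with $R=\rho Z$ and $\rho=\Omega^2\beta/(2\omega)$. The last line of \Eq{MB} implies $da^2/dt=-\kappa a^2+(2\Lambda/\omega)\dot n\,a\cos\theta$. To first order in $\varepsilon$ we thus find
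\begin{align}
\dot n&=(1-2n)R-\gamma_1n,\nonumber\\
\frac{da^2}{dt}&=\frac{2\Lambda}{\omega}(1-2n)RY-\kappa a^2.
\label{avg}
\end{align}
The term $k$ in \Eq{ZY} is the absorption of one pump photon with the emission of $k$ THz photons, and $Y$ is the mean of $k$.

Two standard theorems justify this reduction. The exponentially attracting invariant manifold (\ref{ssol}) persists for small $\varepsilon$ \cite{Fenichel}. The flow on it has a single fast angle, so that each linearly stable equilibrium of the averaged system with $a>0$ corresponds to an orbitally stable periodic solution, at a distance $O(\varepsilon)$ \cite{Sanders07}. Such equilibria of \Eq{avg} are therefore stable oscillations of \Eq{MB}.

The oscillating steady states of \Eq{avg} satisfy
\begin{equation}
n=\frac{R}{\gamma_1+2R}<\frac12,\qquad a^2=2n\,\C\,Y,\qquad \eta=Y.
\label{steady}
\end{equation}
Conversely, any pair $(a,m)$ with $0<a^2<\C Y$ is a steady state for a suitable pump. The second relation fixes $n$, the first fixes $\Omega$, and $\Delta=m\omega+\chi n$. The attainable efficiencies are thus independent of $\chi$. We define $\eta_{\max}$ as their supremum, or as zero if there is no oscillating state.

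Finally, pairing the terms $k$ and $-k$ in \Eq{ZY} gives
\begin{equation}
Y=\frac{2m\,\E[k^2L_kL_{-k}]}{\E[(m^2+\beta^2+k^2)L_kL_{-k}]}.
\label{pair}
\end{equation}
Hence $Y$ has the sign of $m$, and $0<Y<2m$ for $m,a>0$. A blue-detuned pump provides gain at every THz amplitude and for every linewidth.

\section{Quantum efficiency}
\label{Eff}
\subsection{Upper bound}
For a large amplitude, $k$ is distributed like $a\cos\phi$ with $\phi$ uniform, and the sums can be evaluated in closed form. Let $\C\to\infty$ with $\beta\ge\beta_0$ and
\begin{equation}
(a,m,\beta)/\C\to(x,y,b),\qquad x,y>0,\quad b\ge0.
\label{scal}
\end{equation}
Appendix~\ref{AppA} shows that $Y/\C\to h$, where $h$ is determined by
\begin{equation}
x^2=h\Big(y+\frac{b^2}{y-h}\Big),\qquad 0<h<y,
\label{closed}
\end{equation}
if $b>0$, and $h=\min(x^2/y,\,y)$ if $b=0$.

Since $(y-h)+b^2/(y-h)\ge2b$, \Eq{closed} implies
\begin{equation}
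x^2\ge h(h+2b),
\label{amgm}
\end{equation}
which also holds for $b=0$. On the other hand, \Eq{steady} requires $a^2<\C Y$, that is, $x^2\le h$. Together these give $h\le1-2b$. Appendix~\ref{AppA} also shows that states outside the scaling (\ref{scal}) have $\eta=o(\C)$. This proves the upper bound in \Eq{main}.

The origin of the scale $\C$ can be seen directly in \Eq{MB}, for any pump strength and without averaging. Take a periodic solution of frequency $\omega'$. Every Fourier coefficient of $\dot n$ is bounded by that of $W$, and hence by $\overline{|W|}$. Moreover,
\begin{equation}
\sum_l\frac1{(\omega-l\omega')^2+\kappa^2/4}\le\frac{4}{\kappa^2}\,u\coth u,\quad u=\frac{\pi\kappa}{2\omega'},
\end{equation}
because this sum is largest when $\omega/\omega'$ is an integer. Parseval's identity for $\alpha$ and \Eq{etadef} then give the exact inequality
\begin{equation}
\eta\le2\bar n\,\C\,\big(\overline{|W|}/\overline W\big)^2\,u\coth u.
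\label{bunch}
\end{equation}
Averaging $d(|\sigma|^2+n^2-n)/dt$ gives $\gamma_1\overline{n(1-2n)}=2\gamma_2\overline{|\sigma|^2}\ge0$, so $\bar n\le1/2$. For $\omega'\simeq\omega$ we have $u\coth u=1+O(Q^{-2})$. Thus, whenever the medium never returns photons to the pump ($W\ge0$), the efficiency cannot exceed $\C$ by more than this factor. The limit corresponds to absorption concentrated at one instant of the THz cycle. The term $2\beta$ in \Eq{main} accounts for the spreading of the absorption by the linewidth.

\subsection{Self-starting oscillation}
\label{Start}
We now show that the bound is reached. In terms of $w=(1-2n)\rho$, the first line of \Eq{avg} reads
\begin{equation}
\dot w=-2\rho\,(wZ-\gamma_1n),\qquad n=\frac12-\frac{w}{2\rho}.
\end{equation}
For a saturating pump, $\rho\to\infty$, the variable $w$ is fast and relaxes to $\gamma_1/(2Z)$. This defines another attracting slow manifold \cite{Fenichel}, on which, up to terms of order $1/\rho$,
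\begin{equation}
\frac{da^2}{dt}=\kappa\,(\C Y-a^2).
\label{flow}
\end{equation}
The Coulomb shift is now frozen, with $m=(\Delta-\chi/2)/\omega$.

Choose the detuning so that $y+b^2/y<1$. According to \Eq{closed}, the ratio of loss to gain in \Eq{flow} tends to
\begin{equation}
G(x)=\frac{x^2}{h}=
\begin{cases}
y+b^2/(y-h), & b>0,\\
\max(y,\,x^2/y), & b=0.
\end{cases}
\label{G}
\end{equation}
For $b>0$, $h$ increases with $x$ from $0$ to $y$. In both cases $G$ therefore rises from $G(0)=y+b^2/y<1$ to infinity, and equals one at a single point,
\begin{equation}
x_*^2=y-\frac{b^2}{1-y}.
\label{xstar}
\end{equation}
Appendix~\ref{AppA} shows that the gain exceeds the loss at all amplitudes up to $x_*\C-o(\C)$, including the smallest ones, and that the loss prevails beyond $x_*\C+o(\C)$. Any nonzero seed thus grows until it reaches a steady state with
\begin{equation}
\eta=\frac{a^2}{\C}=m-\frac{\beta^2}{\C-m}+o(\C).
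\label{etam}
\end{equation}

For $0<b<1/2$, the choice $y=1-b$ satisfies $y+b^2/y<1$ and gives
\begin{equation}
m=\C-\beta,\qquad \eta=\C-2\beta+o(\C).
\end{equation}
For $b=0$ we take $y$ arbitrarily close to $1$ from below. For $b\ge1/2$ the upper bound is already $o(\C)$. Amplitudes just below the final one have $a^2<\C Y$, so they are steady states at finite pump intensity. This completes the proof of \Eq{main}.

The final state is generically stable. At fixed $m$ and $\beta$, the function $a^2/Y$ is analytic in $a^2$ and tends to infinity, by \Eq{pair}. Its critical values therefore form a discrete set. For any other value of $\C$, the first positive zero of \Eq{flow} is simple and attracting. It then persists at large finite $\rho$ and, by Sec.~\ref{Rates}, gives a stable limit cycle of \Eq{MB} for small $\varepsilon$. The order of these limits corresponds to $\gamma_1,\kappa\ll R\ll\omega,\gamma_2$.

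Nothing in the argument requires resolved sidebands. A line many times wider than $\omega$ only subtracts its full width, $2\gamma_2/\omega$, from the photon yield. The transition dipole $z_{12}$ does not appear in \Eq{main}, and only sets the required pump intensity. The quantity to maximize is $Q\gamma_1\Delta z^2N/\mathcal V$, in place of the product $|z_{12}\Delta z|$ that governs the fluorescence \cite{Shammah14}.

\subsection{Estimates for an asymmetric QW}
\label{Est}
From Ref.~\cite{Shammah14} we take $\hbar\omega_{12}=125$~meV, $\Delta z=1.28$~nm, and $50$ wells doped at $10^{12}$~cm$^{-2}$ in a cavity $1~\mu$m thick, with $Q=100$ and $\omega/2\pi=1$~THz. We further assume $\epsilon_r=12.9$ and $1/\gamma_1=1$~ps. This gives $\hbar\Lambda=1.14$~meV and $\C=4.39$ (case A). In case B we assume three times the asymmetric dipole and twice the linewidth.

Table~\ref{tab} lists one partially saturated operating point for each case. The entries follow from Eqs.~(\ref{ZY}) and (\ref{steady}) and tabulated Bessel functions, and have not been optimized. Both points are linearly stable equilibria of \Eq{avg} (Appendix~\ref{AppB}). The closed form (\ref{closed}) reproduces the sums to about $4\%$, even at these small amplitudes.

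\begin{table}[t]
\caption{\label{tab}Two steady states of \Eq{avg}. The last row indicates the size of the expansion parameter.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & A & B\\
\hline
$\Delta z$ (nm) & 1.28 & 3.83\\
$\C$ & 4.39 & 39.5\\
$\beta$ & 1/2 & 1\\
$(m,a)$ & $(2,2)$ & $(3,5)$\\
$Z$ & 0.834 & 0.265\\
$\eta$ from \Eq{ZY} & 1.50 & 2.91\\
$\eta$ from \Eq{closed} & 1.56 & 2.83\\
$n$ & 0.30 & 0.11\\
$\hbar\Omega$ (meV) & 3.2 & 1.7\\
THz field (kV/cm) & 65 & 54\\
$(\gamma_1+2R)/\omega$ & 0.41 & 0.20
\end{tabular}
\end{ruledtabular}
\end{table}

Both efficiencies exceed the limit of Sec.~\ref{Doublet}, with Rabi frequencies below the $4.1$~meV considered in Ref.~\cite{Shammah14}. The fractions of absorbed power converted, $\eta\omega/\omega_L$, are about $5\%$ and $9\%$, against a Manley--Rowe limit of $3\%$. These numbers are leading-order estimates, not bounds, since the expansion parameter is only moderately small, especially in case A.

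Reference~\cite{Shammah14} counts photons per \emph{incident} pump photon. To compare with it, $\eta$ must be multiplied by the absorbed fraction of the beam. An optically thin sample absorbing only $1\%$ already gives more than $10^{-2}$, seven orders of magnitude above the cavity fluorescence. As in that work, we count all photons emitted into the mode, and do not include the out-coupling efficiency.

Our results are statements about the model (\ref{MB}), which has the following limits. It treats the local pump amplitude as given, so it does not describe propagation through an optically thick stack. It keeps only two subbands and the linear Stark effect, which requires $\hbar\Delta\ll\hbar\omega_{12}$. Its frequency-independent dephasing rate requires $\hbar\Delta$ to be small compared with the energy spread of the electron gas, increasingly so near full saturation. Heating is also neglected. The absorbed power is of order $10^5$~W\,cm$^{-2}$, which calls for pump pulses, although ones much longer than the cavity lifetime of $16$~ps.

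\section{Conclusions}
\label{Concl}
We have found the asymptotically optimal THz yield of a pumped asymmetric ISBT in a resonator, in the regime of slow population dynamics. Where the intra-doublet laser gives less than one photon per absorbed pump photon, the same two subbands can give $\C-2\gamma_2/\omega$, and no steady state does better to leading order. The optimum is obtained with a saturating pump detuned by $\C\omega-\gamma_2$ from the shifted line. It is self-starting and is unaffected by the depolarization shift. Since the derivation uses only the algebra of collective two-level operators, it applies equally to other homogeneously broadened polar emitters.

\appendix

\section{Asymptotics of the sideband sums}
\label{AppA}
Throughout, $\beta\ge\beta_0>0$. We argue along arbitrary sequences with $\C\to\infty$, which gives the uniformity stated after \Eq{Cdef}.

\subsection{Moments and tails}
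The addition theorem for Bessel functions \cite{Watson} gives
\begin{equation}
\E[e^{i\tau k}]=J_0\big(2a\sin\tfrac\tau2\big).
\label{char}
\end{equation}
Hence $\E[k]=0$, $\E[k^2]=a^2/2$, and $\E[k^4]=a^2/2+3a^4/8$. Continuing to imaginary $\tau$, for $\lambda>0$ we have
\begin{equation}
\E[e^{\pm\lambda k}]=I_0\big(2a\sinh\tfrac\lambda2\big)\le e^{2a\sinh(\lambda/2)}.
\end{equation}
Given $\delta>0$, choose $\lambda$ such that $2\sinh(\lambda/2)\le\lambda(1+\delta/2)$. Markov's inequality then yields
\begin{equation}
\sum_{|k|\ge K}p_k\le2e^{-cK}\quad\text{for all }K\ge(1+\delta)a,
\label{tail}
\end{equation}
with $c=\lambda\delta/[2(1+\delta)]$. The tail remains exponentially small in $K$ when it is weighted by any fixed polynomial in $|k|$ and $K$.

Jensen's inequality gives $1/Z\le\E[1/L_k]=m^2+\beta^2+a^2/2$. Using $m^2\le2(m-k)^2+2k^2$, we deduce
\begin{equation}
\frac{L_k}{Z}\le2+\frac{2k^2+a^2/2}{\beta_0^2}.
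\label{poly}
\end{equation}
The terms with $|k|\ge K$ thus make an exponentially small contribution to $Y$, uniformly in $m$ and $\beta$.

\subsection{The limit of $Y$}
Let $(a,m,\beta)/\C\to(x,y,b)$, with all three limits finite, $y>0$, and now $x\ge0$. By \Eq{char}, the characteristic function of $t=k/\C$ tends to $J_0(x\tau)$. So $t$ converges in distribution to $x\cos\phi$, with $\phi$ uniform. We write $\langle\cdot\rangle$ for the average over this limit.

(i) Suppose that $b>0$ or $x<y$. Pick $x'>x$, with $x'<y$ if $b=0$. The terms with $|t|>x'$ are negligible, by \Eq{tail} and $L_k\le\beta_0^{-2}$. On $|t|\le x'$, $\C^2L_k$ converges uniformly to the continuous function $\ell(t)=[(y-t)^2+b^2]^{-1}$. Therefore
\begin{equation}
\C^2Z\to\langle\ell\rangle,\qquad Y/\C\to h=\langle t\ell\rangle/\langle\ell\rangle.
\label{lim}
\end{equation}
For $b>0$ we use the elementary integral
\begin{equation}
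\Big\langle\frac1{y+ib-t}\Big\rangle=\frac1{\sqrt{(y+ib)^2-x^2}}\equiv\frac1{\xi+i\zeta},
\end{equation}
with $\xi,\zeta>0$. The ratio of its real and imaginary parts gives $y-h=b\xi/\zeta$. Since $\xi\zeta=yb$, it follows that
\begin{equation}
\xi^2=y(y-h),\qquad \zeta^2=\frac{yb^2}{y-h}.
\end{equation}
In particular $h<y$. Inserting these in $\xi^2-\zeta^2=y^2-b^2-x^2$ gives \Eq{closed}, which forces $h>0$ for $x>0$. For $b=0$ and $x<y$, \Eq{lim} is continuous in $b$ and $\xi^2\to y^2-x^2$, so $h=x^2/y$.

(ii) Suppose that $b=0$ and $x\ge y$. For each $\nu>0$,
\begin{equation}
\liminf\C^2Z\ge\big\langle[(y-t)^2+\nu^2]^{-1}\big\rangle.
\end{equation}
The right-hand side diverges as $\nu\to0$, because the density of $t$ is at least $1/(\pi x)$ on $(-x,x)$. Thus $\C^2Z\to\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}
(Y-m)^2\le\frac{\E[(k-m)^2L_k]}{Z}\le\frac1Z=o(\C^2),
\end{equation}
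and so $h=y$.

(iii) For $x=0$ we need a bound relative to $a^2$. In the numerator of \Eq{pair}, $L_kL_{-k}\ge(m^2+\beta^2+k^2)^{-2}$, which is convex in $k^2$. The weights $2k^2p_k/a^2$ sum to one and give $k^2$ the mean $1+3a^2/4$. Jensen's inequality therefore yields
\begin{equation}
ZY\ge\frac{ma^2}{(m^2+\beta^2+1+3a^2/4)^2}.
\end{equation}
From (i), $\C^2Z\to1/(y^2+b^2)$, so that
\begin{equation}
\liminf\frac{\C Y}{a^2}\ge\frac{y}{y^2+b^2}=\frac1{G(0)}.
\label{small}
\end{equation}

\subsection{Proof of the upper bound}
If the upper bound in \Eq{main} failed, there would be a $\delta>0$ and a sequence of steady states with
\begin{equation}
Y/\C\ge\max(1-2\beta/\C,\,0)+\delta.
\label{fail}
\end{equation}
Set $K=\max(2a,\delta\C/2)$. Equations~(\ref{tail}) and (\ref{poly}) give $Y\le K+o(1)$. As $Y\ge\delta\C$, eventually $K=2a$. Combining $\delta\C\le Y\le2a+o(1)$ with $a^2<\C Y$, we get
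\begin{equation}
\delta/2-o(1)\le a/\C\le2+o(1).
\end{equation}
Equation~(\ref{pair}) also gives $m>\delta\C/2$.

Suppose that $(m^2+\beta^2)/\C^2\to\infty$ along a subsequence. Then $L_k/L_0\to1$ uniformly for $|k|\le K$, and $L_0/Z\le1+o(1)$ by the bound on $1/Z$ above. Since $p_k=p_{-k}$,
\begin{equation}
Y=\frac{L_0}{Z}\sum_{|k|\le K}kp_k\Big(\frac{L_k}{L_0}-1\Big)+o(1)=o(\C),
\end{equation}
which contradicts \Eq{fail}. A subsequence therefore obeys \Eq{scal}. By (i) and (ii), $Y/\C\to h\ge\delta$, with $h(h+2b)\le x^2\le h$. Thus $h\le1-2b$, again contradicting \Eq{fail}.

\subsection{Proof of self-starting}
Let $(m,\beta)/\C\to(y,b)$ with $y>0$ and $y+b^2/y<1$, and fix $0<\delta<x_*$. Take any sequence of amplitudes $0<a\le(x_*-\delta)\C$, and pass to a subsequence with $a/\C\to x$. By (i) and (ii) if $x>0$, and by \Eq{small} if $x=0$,
\begin{equation}
\liminf\frac{\C Y}{a^2}\ge\frac1{G(x)}\ge\frac1{G(x_*-\delta)}>1.
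\end{equation}
For large $\C$, the gain in \Eq{flow} thus exceeds the loss on this entire range, by a factor bounded away from one.

In the same way, $\C Y<a^2$ for $(x_*+\delta)\C\le a\le\sqrt{2m\C}$, because $G>1$ there. For larger $a$ this inequality follows from $Y<2m$. Every trajectory of \Eq{flow} with $a>0$ therefore converges to a zero lying within $\delta\C$ of $x_*\C$. Since $\delta$ is arbitrary, \Eq{etam} follows.

\section{Stability of the operating points}
\label{AppB}
In the variables $(\ln n,\ln a^2)$, the Jacobian of \Eq{avg} at a steady state is
\begin{equation}
\begin{pmatrix}
\gamma_1\big(vz_m-\frac{1}{1-2n}\big) & \gamma_1z_a\\[4pt]
\kappa\big(vr_m-\frac{2n}{1-2n}\big) & \kappa(r_a-1)
\end{pmatrix},
\end{equation}
where $v=-\chi n/\omega$, $z_a=\partial\ln Z/\partial\ln a^2$, and $z_m=\partial\ln Z/\partial m$. The quantities $r_a$ and $r_m$ are the same derivatives of $\ln(ZY)$. Using $\partial_ap_k=J_k(J_{k-1}-J_{k+1})$ and $\partial_mL_k=-2(m-k)L_k^2$, we find that $(z_a,z_m,r_a,r_m)$ equals $(0.66,-0.53,1.03,-0.26)$ in case A and $(-0.94,0.24,-0.74,0.47)$ in case B. With $\kappa/\gamma_1=0.063$, the trace is negative and the determinant positive in both cases for $|v|\le4$. This covers Coulomb shifts $\hbar|\chi|n$ of up to $16$~meV.

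\end{document}
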